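\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Lipschitz estimates for forced mean curvature flow]{A short proof of the Lipschitz estimates for level-set forced mean curvature flow with the Neumann boundary condition}
\author{Claude}
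\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang, Kwon, Mitake and Tran proved that level-set forced mean curvature flow with the Neumann boundary condition, in a possibly nonconvex domain, has a Lipschitz solution, and that the Lipschitz constant is uniform in time if the force is coercive enough.
We obtain both results from one observation: a weighted Lipschitz envelope of the solution is a subsolution.
The proof uses only the definition of viscosity solutions and the comparison principle, and it works under a weaker coercivity condition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the Lipschitz regularity of the viscosity solution to
\begin{alignat}{2}
&u_t=|Du|\div\left(\frac{Du}{|Du|}\right)+c(x)|Du| &\qquad&\text{in }\Omega\times(0,\infty),\label{eq:pde}\\
&\frac{\partial u}{\partial\bn}=0 &&\text{on }\partial\Omega\times(0,\infty),\label{eq:bc}\\
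&u(\cdot,0)=u_0 &&\text{on }\ol\Omega.\label{eq:ic}
\end{alignat}
Our standing assumptions are that $\Omega\subset\R^n$, $n\ge2$, is a bounded $C^2$ domain with outward unit normal $\bn$, that $c\in C^1(\ol\Omega)$, and that $u_0\in C^2(\ol\Omega)$ satisfies $\partial u_0/\partial\bn=0$ on $\partial\Omega$.
The problem has a unique continuous viscosity solution $u$; see \cite{GS,S,G}.

As in \cite{JKMT}, the domain enters through two constants,
\[
\begin{cases}
C_0:=\max\{-k: k\text{ is a principal curvature of $\partial\Omega$ at some point}\},\\
K_0:=\max\{2r: B(x-r\bn(x),r)\subset\Omega\text{ for all }x\in\partial\Omega\}>0.
\end{cases}
\]
The sign convention is that a ball has positive curvatures. We write $C_0^+:=\max\{C_0,0\}$.

\begin{theorem}\label{thm:main}
Let $\gamma\ge0$ be a constant such that
\begin{equation}\label{cond}
\gamma+\frac{c(x)^2}{n-1}-|Dc(x)|>C_0^+\left(|c(x)|+\frac{2(n-1)}{K_0}\right)\quad\text{for all }x\in\ol\Omega.
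\end{equation}
Then there are constants $M$, depending only on $c,u_0$, and $L$, depending only on $\Omega,c,u_0,\gamma$, such that the solution $u$ of \eqref{eq:pde}--\eqref{eq:ic} satisfies
\[
\begin{cases}
|u(x,t)-u(x,t')|\le M|t-t'|,\\
|u(x,t)-u(y,t)|\le Le^{\gamma t}|x-y|,
\end{cases}
\quad\text{for all }x,y\in\ol\Omega,\ t,t'\ge0.
\]
\end{theorem}

This contains the two regularity theorems of Jang, Kwon, Mitake and Tran.

\begin{corollary}[{\cite[Theorems 1.1 and 1.2]{JKMT}}]\label{cor}
The solution $u$ is Lipschitz in $t$ on $\ol\Omega\times[0,\infty)$, and Lipschitz in $x$ on $\ol\Omega\times[0,T]$ for every $T>0$.
If, for some $\delta>0$,
\begin{equation}\label{cond:JKMT}
\frac1n c(x)^2-|Dc(x)|-\delta>\max\left\{0,\ C_0|c(x)|+\frac{2nC_0}{K_0}\right\}\quad\text{for all }x\in\Omega,
\end{equation}
then $u$ is Lipschitz on all of $\ol\Omega\times[0,\infty)$.
\end{corollary}

Indeed, \eqref{cond} always holds for large $\gamma$.
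Moreover, the right side of \eqref{cond:JKMT} equals $C_0^+(|c|+2n/K_0)$, so \eqref{cond:JKMT} and continuity give \eqref{cond} with $\gamma=0$.
An explicit gradient bound is recorded in Remark \ref{rem:explicit}.
The large time results of \cite{JKMT} are not treated here.

\medskip

The proof in \cite{JKMT} is by the Bernstein method.
One smooths $\Omega$ and $c$, solves a regularized equation classically, differentiates it, and estimates the gradient, with a quadratic multiplier to move boundary maxima into the interior.
Our argument is carried out on $u$ itself.
For a fixed weight $\rho\ge1$, we show that the envelope
\[
v(x,t)=\max_{y\in\ol\Omega}\left\{u(y,t)-Le^{\gamma t}\frac{|x-y|}{\rho(x)+\rho(y)}\right\}
\]
is a subsolution when $L$ is large.
Comparison then gives $v\le u$, which is the desired estimate.
To check the subsolution property, we carry a test function for $v$ at $x$ to a test function for $u$ at the maximizer $y$ by a reflection and a small dilation.
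The weight takes care of the boundary, and the dilation produces the term $c^2/(n-1)$.
No approximate problem, parabolic regularity theory or differentiation of the equation is needed, and all signs of $C_0$ are handled together.
The only result we quote is the standard comparison principle, which holds for every $c\in C^1(\ol\Omega)$, whether or not $u$ is globally Lipschitz.

\medskip

Let us place the result and the method in the literature.
For $c\equiv0$ and convex $\Omega$, the uniform estimate goes back to Giga, Ohnuma and Sato \cite{GOS}.
The condition $c^2>(n-1)|Dc|$ is due to Lions and Souganidis \cite{LS}.
The Bernstein argument of \cite{JKMT} was developed further by Jang \cite{J}, Mitake and Tran \cite{MT}, and Eto and Jang \cite{EJ}.
In particular, the coefficient $1/(n-1)$ already appears in \cite[Theorem 1.2]{J}, which covers more general equations and boundary conditions on $C^3$ domains.
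For the present problem, the hypothesis there is \eqref{cond} with $\gamma=0$ and an additional positive multiple of $(C_0^+)^2$ on the right.

Several of our ingredients are borrowed.
The weight $\rho$ is the pointwise maximum of the quadratic multipliers of \cite{JKMT}.
Transferring test functions through a sup-convolution is classical, and so is modifying a penalization near the boundary in a Neumann problem; see \cite{CIL}.
Sup-convolutions with a variable radius, tested along rotated directions, were introduced by Caffarelli \cite{C}.
Two-point substitutes for the Bernstein method are found in Barles \cite{B} and, under the Lions--Souganidis condition but without a Neumann boundary, in Armstrong and Cardaliaguet \cite[Appendix A]{AC}.
Our dilation plays the role of the unequal weighting of two viscosity inequalities that is customary in such proofs.
For two-point estimates with the Neumann condition in convex domains, see \cite{Li}.

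\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the notion of solution and states the comparison principle.
Theorem \ref{thm:main} is proved in Section \ref{sec:Lip}.
Section \ref{sec:ex}, which is not needed for the proof, shows that the coefficient $1/(n-1)$ in \eqref{cond} cannot be increased in any dimension.

\section{Preliminaries}\label{sec:prelim}

For $x\in\ol\Omega$, $p\in\R^n\setminus\{0\}$ and a symmetric matrix $X$, let
\begin{equation}\label{eq:F}
F(x,p,X):=\tr\left(\Big(I-\frac{p\otimes p}{|p|^2}\Big)X\right)+c(x)|p|=\sum_{i=1}^{n-1}X\eta_i\cdot\eta_i+c(x)|p|,
\end{equation}
where $\eta_1,\dots,\eta_{n-1}$ is any orthonormal basis of $p^\perp$.
Let $F^*$ and $F_*$ be the upper and lower semicontinuous envelopes of $F$. They agree with $F$ when $p\ne0$.

\begin{definition}
An upper semicontinuous function $v$ on $\ol\Omega\times[0,\infty)$ is a \emph{subsolution} of \eqref{eq:pde}--\eqref{eq:bc} if the following holds.
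Whenever $\psi$ is $C^2$ near $(x,t)\in\ol\Omega\times(0,\infty)$ and $v-\psi$ has a local maximum there relative to $\ol\Omega\times(0,\infty)$, we have at $(x,t)$
\[
\psi_t\le F^*(x,D\psi,D^2\psi),\qquad\text{or else}\qquad x\in\partial\Omega\ \text{ and }\ \frac{\partial\psi}{\partial\bn}\le0.
\]
\emph{Supersolutions} are defined with lower semicontinuity, local minima, $F_*$ and the reverse inequalities. A \emph{solution} is both a subsolution and a supersolution.
\end{definition}

The uniqueness of $u$ rests on the following theorem of Giga and Sato \cite{GS}; see also \cite[Chapter 3]{G}.

\begin{proposition}[Comparison principle]\label{prop:comp}
If $v$ is a subsolution and $w$ is a supersolution of \eqref{eq:pde}--\eqref{eq:bc}, and $v(\cdot,0)\le w(\cdot,0)$ on $\ol\Omega$, then $v\le w$ on $\ol\Omega\times[0,\infty)$.
\end{proposition}

We also need two elementary consequences of $\partial\Omega\in C^2$.
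First, $c$ and $u_0$ extend to $C^1$ functions on $\R^n$, so they are Lipschitz for the Euclidean distance.
Second, writing $\partial\Omega$ as a graph over its tangent plane at $x$ and using Taylor's formula, we get
\begin{equation}\label{eq:curv}
(x-y)\cdot\bn(x)\ge-\left(\frac{C_0^+}{2}+o(1)\right)|x-y|^2\quad\text{as }|x-y|\to0,
\end{equation}
uniformly for $x\in\partial\Omega$ and $y\in\ol\Omega$.

\section{Lipschitz regularity}\label{sec:Lip}

We begin with the usual estimate in time.

\begin{lemma}\label{lem:time}
Let $M:=(n-1)\|D^2u_0\|_{\infty}+\|c\|_\infty\|Du_0\|_\infty$, with the operator norm on matrices.
Then $\min u_0\le u\le\max u_0$, and $u$ is $M$-Lipschitz in $t$.
\end{lemma}

\begin{proof}
Constants are solutions, so the first claim follows by comparison.
Since $u_0+Mt$ is a supersolution and $u_0-Mt$ is a subsolution, we have $|u(\cdot,\tau)-u_0|\le M\tau$ for $\tau\ge0$.
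Now compare the solution $u(x,t+\tau)$ with the solutions $u(x,t)\pm M\tau$.
\end{proof}

Next we define the weight.
Put $r_0:=K_0/2$. By \eqref{cond}, we can fix $\kappa>C_0^+$ so that
\begin{equation}\label{eq:mu}
\mu:=\min_{\ol\Omega}\left(\gamma+\frac{c^2}{n-1}-|Dc|-\kappa|c|-\frac{(n-1)\kappa}{r_0}\right)>0.
\end{equation}
Let $Z$ be the compact set $\{z:B(z,r_0)\subset\Omega\}$, and set
\[
\rho_z(x):=1+\frac{\kappa}{2r_0}\left(r_0^2-|x-z|^2\right),\qquad\rho(x):=\max_{z\in Z}\rho_z(x).
\]
The function $\rho$ is Lipschitz on $\ol\Omega$, and $D^2\rho_z=-(\kappa/r_0)I$.

\begin{lemma}\label{lem:rho}
Let $x\in\ol\Omega$, and let $z\in Z$ satisfy $\rho_z(x)=\rho(x)$.
Then $1\le\rho(x)\le1+\kappa r_0/2$ and $|D\rho_z(x)|\le\kappa$.
If $x\in\partial\Omega$, then $\rho(x)=1$ and $D\rho_z(x)=-\kappa\bn(x)$.
\end{lemma}

\begin{proof}
If $\dist(x,\partial\Omega)\ge r_0$, then $x\in Z$.
Otherwise $x=\bar x-d\,\bn(\bar x)$ with $\bar x\in\partial\Omega$ and $0\le d<r_0$, and $\bar x-r_0\bn(\bar x)\in Z$.
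In both cases $|x-z|=\dist(x,Z)\le r_0$, which gives the bounds.
If $x\in\partial\Omega$, then $B(z,r_0)$ touches $\partial\Omega$ from inside at $x$, so $x-z=r_0\bn(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $x,y\in\ol\Omega$ and $t\ge0$, define
\[
\phi(x,y):=\frac{|x-y|}{\rho(x)+\rho(y)},\qquad
v(x,t):=\max_{y\in\ol\Omega}\left\{u(y,t)-Le^{\gamma t}\phi(x,y)\right\}.
\]
Then $v$ is continuous and $v\ge u$. For large $L$ we have $v(\cdot,0)=u_0$, because $u_0$ is Lipschitz and $\rho$ is bounded.
We claim that $v$ is a subsolution for large $L$.
Given the claim, Proposition \ref{prop:comp} yields $v\le u$, that is,
\[
u(y,t)-u(x,t)\le Le^{\gamma t}\phi(x,y)\le\tfrac12Le^{\gamma t}|x-y|\quad\text{for all }x,y\in\ol\Omega,\ t\ge0.
\]
Together with Lemma \ref{lem:time}, this proves the theorem.

To prove the claim, let $v-\psi$ have a local maximum at $(x,t)$ with $t>0$, and let $y$ be a maximizer in the definition of $v(x,t)$.
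If $y=x$, then $u-\psi$ also has a local maximum at $(x,t)$, and we are done since $u$ is a subsolution.
So assume $y\ne x$, and write
\[
s:=|x-y|,\quad e:=\frac{x-y}{s},\quad\sigma:=\rho(x)+\rho(y),\quad h:=\frac s\sigma\le\frac s2,\quad\Lambda:=Le^{\gamma t}.
\]
Since $\Lambda h\le u(y,t)-u(x,t)\le\osc u_0$, we have $s\le(2+\kappa r_0)(\osc u_0)/L$.
Thus $s$ is as small as we wish once $L$ is large.
Below, $O(\cdot)$ and $o(\cdot)$ refer to $s\to0$, and are uniform in $x,y,t,\psi$ and $L$.

Choose $z,w\in Z$ with $\rho_z(x)=\rho(x)$ and $\rho_w(y)=\rho(y)$, and put
\[
\varphi(x',y'):=\frac{|x'-y'|}{\rho_z(x')+\rho_w(y')}.
\]
Near $(x,y)$, this function is smooth and $\varphi\ge\phi$, with equality at $(x,y)$. Hence
\begin{equation}\label{eq:max}
u(y',t')-Le^{\gamma t'}\varphi(x',y')-\psi(x',t')\quad\text{has a local maximum at }(x,y,t)
\end{equation}
relative to $\ol\Omega\times\ol\Omega\times(0,\infty)$.
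At $(x,y)$ we have $D_{x'}\varphi=p/\sigma$ and $D_{y'}\varphi=-q/\sigma$, where
\begin{equation}\label{eq:pq}
p:=e-hD\rho_z(x),\qquad q:=e+hD\rho_w(y),\qquad|p-e|,\ |q-e|\le\frac{\kappa s}2.
\end{equation}

\medskip
\noindent\textbf{Case 1: $x\in\partial\Omega$.}
Here $\rho(x)=1$, so $h=s/2+O(s^2)$. By Lemma \ref{lem:rho} and \eqref{eq:curv}, for small $s$,
\begin{equation}\label{eq:bdry}
p\cdot\bn(x)=e\cdot\bn(x)+\kappa h\ge\left(\kappa-C_0^+-o(1)\right)\frac s2>0.
\end{equation}
Moving $x'$ inward in \eqref{eq:max} gives $\frac{\partial\psi}{\partial\bn}(x,t)\le-\frac\Lambda\sigma\,p\cdot\bn(x)<0$, as required.

\medskip
\noindent\textbf{Case 2: $x\in\Omega$.}
Now \eqref{eq:max} gives $D\psi(x,t)=-\Lambda p/\sigma\ne0$. Set
\[
\theta:=\frac{c(x)}{n-1},\qquad\lambda:=1+\theta s,\qquad m:=\frac p{|p|}+\frac q{|q|}=2e+O(s),
\]
and let $R$ be the orthogonal reflection across $m^\perp$.
It sends $q/|q|$ to $-p/|p|$, and so maps $q^\perp$ isometrically onto $p^\perp$.
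With $A(y'):=x+\lambda R(y'-y)$, define
\[
\Psi(y',t'):=\psi(A(y'),t')+Le^{\gamma t'}\varphi(A(y'),y').
\]
Since $A(y')\in\Omega$ for $y'$ near $y$, \eqref{eq:max} shows that $u-\Psi$ has a local maximum at $(y,t)$.
From now on, derivatives of $\psi$ are taken at $(x,t)$ and those of $\Psi$ at $(y,t)$. We have
\[
D\Psi=-\Lambda q/\sigma\ne0,\qquad\Psi_t=\psi_t+\gamma\Lambda h,\qquad|\Psi_t|\le M,
\]
the last by Lemma \ref{lem:time}.
If $y\in\partial\Omega$, then \eqref{eq:bdry} with the two points exchanged gives $-q\cdot\bn(y)>0$, that is, $\partial\Psi/\partial\bn>0$.
Therefore, whether or not $y\in\partial\Omega$,
\begin{equation}\label{eq:sub}
\Psi_t\le F(y,D\Psi,D^2\Psi).
\end{equation}

We now estimate the right side.
Let $\eta\perp q$ be a unit vector and $\xi:=R\eta\perp p$.
Restrict $\varphi$ to the line $\tau\mapsto(x+\tau\lambda\xi,\,y+\tau\eta)$, call its numerator $N$ and its denominator $S$, and use dots for $\tau$-derivatives at $\tau=0$.
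Then $\dot\varphi=(\lambda\xi\cdot p-\eta\cdot q)/\sigma=0$. Differentiating $N=\varphi S$ twice therefore gives
\[
\sigma\ddot\varphi=\ddot N-h\ddot S=\frac{|\Pi(\lambda\xi-\eta)|^2}{s}+\frac{\kappa}{r_0}(\lambda^2+1)h,
\]
where $\Pi$ is the orthogonal projection onto $e^\perp$.
By \eqref{eq:pq}, both $\eta\cdot m$ and $\Pi m$ are $O(s)$, so
\[
\Pi(\lambda\xi-\eta)=\theta s\,\Pi\xi-\frac{2\,\eta\cdot m}{|m|^2}\,\Pi m=\theta s\,\Pi\xi+O(s^2).
\]
As $h\le s/2$, it follows that
\begin{equation}\label{eq:second}
D^2\Psi\,\eta\cdot\eta-\lambda^2D^2\psi\,\xi\cdot\xi=\Lambda\ddot\varphi\le\Lambda h\left(\theta^2+\frac\kappa{r_0}+O(s)\right).
\end{equation}
For the forcing terms, \eqref{eq:pq} gives $|q-p|\le\kappa s$, and hence
\begin{equation}\label{eq:first}
\begin{aligned}
c(y)|q|-\lambda^2c(x)|p|
&=(c(y)-c(x))|q|+c(x)(|q|-|p|)-(\lambda^2-1)c(x)|p|\\
&\le s\big(|Dc(x)|+\kappa|c(x)|-2\theta c(x)+o(1)\big).
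\end{aligned}
\end{equation}
Sum \eqref{eq:second} over an orthonormal basis of $q^\perp$, and add $\Lambda/\sigma$ times \eqref{eq:first}.
Since $(n-1)\theta^2-2\theta c(x)=-c(x)^2/(n-1)$, we obtain from \eqref{eq:F} and \eqref{eq:mu} that
\[
F(y,D\Psi,D^2\Psi)-\lambda^2F(x,D\psi,D^2\psi)\le\Lambda h\,(\gamma-\mu+o(1)).
\]
Combining this with \eqref{eq:sub} and $\psi_t=\Psi_t-\gamma\Lambda h$, we conclude that
\begin{equation}\label{eq:final}
\begin{aligned}
\lambda^2\left(\psi_t-F(x,D\psi,D^2\psi)\right)
&\le(\lambda^2-1)\Psi_t-(\mu-o(1))\Lambda h\\
&\le h\big[(2|\theta|\sigma+o(1))M-(\mu-o(1))\Lambda\big].
\end{aligned}
\end{equation}
Here $\theta$ and $\sigma$ are bounded and $\Lambda\ge L$.
So the right side is negative once $L$ exceeds a constant depending only on $\Omega,c,u_0,\gamma$. This proves the claim.
\end{proof}

\begin{remark}\label{rem:explicit}
The same computation gives an explicit constant.
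Replace $Le^{\gamma t}\phi$ in the definition of $v$ by $g(e^{\gamma t}\phi)$, where $g(a):=La+a^2/\ep$.
Then $h^2\le\ep\osc u_0$, so $s$ can be made small by choosing $\ep$ small, with $L$ fixed.
With $\Lambda:=e^{\gamma t}g'(e^{\gamma t}h)\ge L$, both cases are unchanged, because the only term containing $g''$ is multiplied by $\dot\varphi^2=0$.
If
\[
L>(2+\kappa r_0)\max\left\{\|Du_0\|_\infty,\ \frac{2M\|c\|_\infty}{(n-1)\mu}\right\}
\]
and $\ep$ is small, then $v(\cdot,0)=u_0$ and the right side of \eqref{eq:final} is negative.
Thus $v\le u$, and $|Du(\cdot,t)|\le Le^{\gamma t}/2$ almost everywhere. Letting $\kappa\downarrow C_0^+$, we get
\[
\|Du(\cdot,t)\|_\infty\le e^{\gamma t}\left(1+\frac{C_0^+K_0}4\right)\max\left\{\|Du_0\|_\infty,\ \frac{2M\|c\|_\infty}{(n-1)\mu_0}\right\},
\]
where $\mu_0$ is the minimum over $\ol\Omega$ of the difference of the two sides of \eqref{cond}.
Under \eqref{cond:JKMT}, we have $\gamma=0$ and $\mu_0\ge\delta$.
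\end{remark}

\section{Gradient growth in the radially symmetric setting}\label{sec:ex}

In \cite[Corollary 1.5]{JKMT}, the uniform Lipschitz bound fails because level sets accumulate on a stationary sphere.
Here is an explicit example with the same mechanism.

\begin{example}
Let $\Omega=B(0,2)$, so that $C_0^+=0$, and let $\ep>0$.
Choose a smooth $\ell>0$ on $[0,2]$, constant near $0$, with $|\ell'|\le1+\ep$ and $\ell(r)=1+(1+\ep)(r-1)$ near $r=1$.
Then $c(x):=(n-1)/\ell(|x|)$ satisfies
\[
|Dc|\le\frac{1+\ep}{n-1}\,c^2\quad\text{on }\ol\Omega.
\]
On a small open interval $J\Subset(0,2)$ containing $1$, the function
\[
b(r):=\frac{n-1}r-\frac{n-1}{\ell(r)}
\]
has the sign of $r-1$, and $b'(1)=(n-1)\ep$.
Extend $b|_J$ to a smooth Lipschitz function on $\R$ with the sign of $r-1$, and let $Y(r,t)$ be its flow.
Take a smooth nonincreasing $f$ with $f'(1)=-1$ and $f'$ supported in $J$, and set $U(r,t):=f(Y(r,t))$.

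Trajectories move away from $1$, so $U_r=0$ for $r\notin J$. Also $U_r\le0$, and
\[
U_t=b\,U_r=\frac{n-1}rU_r+\frac{n-1}{\ell(r)}|U_r|.
\]
Thus $u(x,t):=U(|x|,t)$ is smooth, satisfies \eqref{eq:bc}, and solves \eqref{eq:pde} where $Du\ne0$.
Where $Du=0$, we have $u_t=0$, and $D^2u=0$ because $U_r\le0$.
Hence $u$ is the solution with $u_0(x)=f(|x|)$. On the unit sphere,
\[
|Du(x,t)|=Y_r(1,t)=e^{(n-1)\ep t}.
\]
Since $\ep>0$ is arbitrary, Theorem \ref{thm:main} with $\gamma=0$ becomes false if $c^2/(n-1)$ is replaced by $\beta c^2$ for any $\beta>1/(n-1)$.
\end{example}

\end{document}
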